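# When Is the Two-sample Pólya Tree Test Consistent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given samples from unknown distributions $F_1$ and $F_2$, Holmes, Caron, Griffin and Stephens test $F_1=F_2$ with a Bayes factor built from an infinite Pólya tree. They prove consistency for a truncated version. We study the untruncated test. With nondecreasing level parameters $\alpha_m$, it is consistent at every pair of distinct densities if and only if $\alpha_m$ always doubles within a bounded number of levels. For balanced samples the same condition characterizes consistency under both hypotheses. For arbitrary sampling proportions, $\alpha_m\propto\rho^m$ with $\rho\ge1+10^{-9}$ suffices. The usual choice $\alpha_m\propto m^2$ fails: with normal centering, the posterior probability that two different Cauchy distributions are equal tends to one. We also show that the conditional version of the test is consistent at every pair of distributions if and only if $\alpha_m\to\infty$.

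## 1 Introduction

A nonparametric two-sample test should eventually reach the right conclusion, whatever the shapes of the two populations. For a Bayesian test of

$$H_0:F_1=F_2\quad\text{versus}\quad H_1:F_1\ne F_2,$$

this means that the posterior probability of the true hypothesis should tend to one.

Holmes et al. (2015) use one Pólya tree under $H_0$ and two independent ones under $H_1$. Their Bayes factor has a closed form on the infinite tree. Their Theorems 3.1 and 3.2 establish consistency when the tree is cut at a fixed depth and the hypotheses concern the resulting finite partition. For the untruncated test they report simulations that suggest consistency. They also propose a conditional test on the empirical quantiles, and leave its consistency under the alternative open even after truncation.

General theory covers part of the problem. If $F_1$, $F_2$ and their mixture lie in the Kullback–Leibler support of the prior, a standard argument gives exponential decay of the Bayes factor under $H_1$ (see Walker, Damien and Lenk, 2004). For Pólya trees the known support results require finite relative entropy (Lavine, 1994; Ghosal and van der Vaart, 2017, Chapter 7). The argument says nothing under $H_0$, where both models contain the truth. Soriano and Ma (2014) prove consistency for a related Markov tree test of finite depth.

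We remove the truncation without imposing any entropy, tail or smoothness condition. The growth of the prior parameters then decides whether the test is consistent. We identify the required growth exactly under the alternative, and under both hypotheses when the samples are balanced.

Section 2 recalls the prior. Section 3 treats a fixed partition and Section 4 the conditional test. Section 5 examines the choice of parameters, Section 6 discusses related work, and Section 7 concludes. Proofs are in the Appendix.

## 2 Pólya tree priors and the Bayes factor

Let $G$ be a continuous, strictly increasing distribution function on $\mathbb R$. For a binary word $j$ of length $|j|\ge0$, let $B_j$ be the preimage under $G$ of the half-open dyadic interval with digits $j$. *Junction* $j$ splits $B_j$ into $B_{j0}$ and $B_{j1}$. Under a Pólya tree centered at $G$, the probabilities $F(B_{j0}\mid B_j)$ are independent $\mathrm{Beta}(a_j,a_j)$ variables. We speak of *level parameters* when

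$$a_j=\alpha_{|j|+1},\qquad 0<\alpha_1\le\alpha_2\le\cdots .$$

A *density* means any distribution that is absolutely continuous with respect to $G$.

Let $N_{ij}$ count the observations of sample $i$ in $B_j$, and put $N_j=N_{1j}+N_{2j}$. With $\psi_1$ the trigamma function, write

$$\Delta_a(k,l)=\log\frac{\Gamma(a+k+l)\Gamma(a)}{\Gamma(a+k)\Gamma(a+l)}=\int_0^k\!\!\int_0^l\psi_1(a+u+v)\,dv\,du .$$

The Bayes factor in favor of $H_0$ is $BF=\prod_jb_j$, where

$$\log b_j=\Delta_{a_j}(N_{1,j0},N_{2,j0})+\Delta_{a_j}(N_{1,j1},N_{2,j1})-\Delta_{2a_j}(N_{1j},N_{2j}).\tag{1}$$

If the samples share no value, only finitely many factors differ from one.

## 3 The test with a fixed partition

The samples are initial segments of two independent i.i.d. sequences. As in Holmes et al., their sizes satisfy $n_1+n_2=n$ and $n_1/n\to\beta\in(0,1)$. Put $\bar\beta=1-\beta$. The *pooled law* and the weighted Jensen–Shannon divergence are

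$$H=\beta F_1+\bar\beta F_2,\qquad J=\beta\,\mathrm{KL}(F_1\|H)+\bar\beta\,\mathrm{KL}(F_2\|H).$$

We have $0\le J\le\log2$, with $J=0$ only if $F_1=F_2$. The test is *consistent* at $(F_1,F_2)$ if, in probability, $BF\to\infty$ when $F_1=F_2$ and $BF\to0$ otherwise.

### 3.1 Conditions on the prior

The summability condition

$$\sum_m\max_{|j|=m}a_j^{-1}<\infty\tag{S}$$

makes $\sum_j\log b_j$ converge absolutely, even with ties. It holds for $\alpha_m\propto m^2$. For level parameters we also use the stronger condition of geometric growth:

$$\text{there is an integer }d\text{ such that }\alpha_{m+d}\ge2\alpha_m\text{ for all }m.\tag{Geo}$$

Behavior under the null depends on one further number. Put

$$g(t)=\log(1+t)-\frac t{1+t},\qquad D(t)=g(\beta t)+g(\bar\beta t)-g(t),\qquad t_m(y)=\frac y{2^m\alpha_m},$$

and define

$$S(y)=\sum_{m\ge1}2^{m-1}D(t_m(y)),\qquad U(y)=\sum_{m\ge1}2^{m-1}\min\{1,t_m(y)\},\qquad \sigma_\beta=\liminf_{y\to\infty}\frac{S(y)}{U(y)}.$$

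### 3.2 Consistency

We begin with the null hypothesis.

**Theorem 3.1.** *Take level parameters satisfying* (Geo).

*(a) If $\sigma_\beta>0$, then $\log BF/\log n\to\infty$ in probability whenever $F_1=F_2$. The common distribution is arbitrary.*

*(b) If $\sigma_\beta<0$, the test is inconsistent at $F_1=F_2=G$.*

*(c) We always have $\sigma_{1/2}>0$. If $\liminf\alpha_{m+1}/\alpha_m\ge1+10^{-9}$, then $\sigma_\beta>0$ for every $\beta$.*

**Proof.** See Appendix. ∎

Under the alternative, the evidence $-nJ$ competes with a nonnegative bias caused by shrinkage towards $G$. For $\mathbf x=(x^+,x^-)\in[0,\infty)^2$ and $a\ge0$, let

$$\Psi_a(\mathbf x)=\sum_\pm(a+x^\pm)\log\frac{2(a+x^\pm)}{2a+x^++x^-},\qquad R_a=\Psi_0-\Psi_a .$$

With $\mathbf x_{ij}=n_i(F_i(B_{j0}),F_i(B_{j1}))$, the bias is

$$\Lambda_n=\sum_j\{R_{a_j}(\mathbf x_{1j})+R_{a_j}(\mathbf x_{2j})-R_{a_j}(\mathbf x_{1j}+\mathbf x_{2j})\}.$$

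When $H(B_j)>0$, put $\delta_j(H)=2H(B_{j0}\mid B_j)-1$. Define

$$e_H(y)=\sum_{j:\ y\le a_j/H(B_j)<2y}H(B_j)\,\delta_j(H)^2 .$$

This measures the departure of $H$ from $G$ at the junctions where the prior and a sample of size $y$ carry comparable weight.

**Theorem 3.2.** *Assume* (S). *For every pair of distributions, $\Lambda_n\ge0$ and*

$$E\,|\log BF+nJ-\Lambda_n|=o(n+\Lambda_n).\tag{2}$$

*For any $H$ other than a point mass, the following are equivalent.*

*(i) $e_H(y)\to0$ as $y\to\infty$.*

*(ii) $n^{-1}\log BF\to-J$ in $L^1$ for every pair with pooled law $H$.*

*(iii) The test is consistent at every pair $F_1\ne F_2$ with pooled law $H$.*

**Proof.** See Appendix. ∎

**Theorem 3.3.** *For any level parameters, the following are equivalent.*

*(i)* (Geo) *holds.*

*(ii) $n^{-1}\log BF\to-J$ almost surely for every pair of densities.*

*(iii) The test is consistent at every pair of distinct densities.*

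**Proof.** See Appendix. ∎

Theorems 3.1 and 3.3 together give our main conclusion.

**Corollary 3.4.** *If $\beta=1/2$, the untruncated test with level parameters is consistent at every pair of densities, equal or not, if and only if* (Geo) *holds. If $\alpha_m\propto\rho^m$ with $\rho\ge1+10^{-9}$, it is consistent at every pair of densities for every $\beta$.*

### 3.3 Examples

If $\mathrm{KL}(H\|G)<\infty$, the chain rule and Pinsker's inequality give $\sum_jH(B_j)\delta_j(H)^2\le2\,\mathrm{KL}(H\|G)$, so $e_H\to0$. This recovers the finite entropy case. Outside that case, the default prior can fail at familiar distributions.

**Proposition 3.5.** *Let $G=\mathcal N(0,1)$ and $\alpha_m=c_0m^2$ with $c_0>0$.*

*(a) Suppose that $F_1,F_2$ are continuous and that $\liminf_{y\to\infty}y^\nu F_i([y,\infty))>0$ for $i=1,2$ and some $\nu\in(0,2)$. Then, almost surely,*

$$\liminf_{n\to\infty} n^{-6/(4+\nu)}\log BF>0 .$$

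*This remains true if the data are first standardized by their pooled median and interquartile range.*

*(b) The Student distribution $H=t(\nu)$ satisfies the conditions of Theorem 3.2 if and only if $\nu>2$.*

**Proof.** See Appendix. ∎

For any two Cauchy distributions, however far apart, the log Bayes factor in favor of equality therefore grows at least as fast as a multiple of $n^{6/5}$.

## 4 The conditional test

Rank the pooled observations, breaking ties at random. Junction $j$ now holds the ranks $k$ for which $(k-1)/n$ lies in the dyadic interval with digits $j$, and the counts are defined accordingly.

Under $H_0$, given the earlier splits, $X_j=N_{1,j0}$ has a hypergeometric mass function $h_j$. Let $h_{j,\xi}(x)\propto h_j(x)e^{\xi x}$ be the extended hypergeometric law. Let $\bar h_j$ be its average over $\xi=\operatorname{logit}\theta-\operatorname{logit}\theta'$, where $\theta,\theta'$ are independent $\mathrm{Beta}(a_j,a_j)$ variables. The conditional Bayes factor of Holmes et al. is

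$$BF^*=\prod_jb_j^*,\qquad b_j^*=h_j(X_j)/\bar h_j(X_j).$$

**Theorem 4.1.** *With level parameters, the untruncated conditional test is consistent at every pair of distributions on $\mathbb R$ if and only if $\alpha_m\to\infty$. In that case $n^{-1}\log BF^*\to-J$ almost surely for every pair.*

**Proof.** See Appendix. ∎

In particular, the conditional test is always consistent with the default $\alpha_m\propto m^2$.

## 5 Sensitivity to the parameters

Multiplying all the $\alpha_m$ by a constant changes neither (Geo) nor $\sigma_\beta$. No fixed choice of the precision constant therefore repairs the failure in Proposition 3.5, whereas $\alpha_m=2^m$ does. For unbalanced samples, some margin in the growth ratio is necessary.

**Proposition 5.1.** *If $\beta\ne1/2$ and $\alpha_m=\rho^m$, then $\sigma_\beta<0$ for all $\rho>1$ sufficiently close to one.*

**Proof.** See Appendix. ∎

With a fixed partition, singular distributions can also be covered if the parameters vary within levels.

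**Theorem 5.2.** *(a) For any level parameters, the test is inconsistent at some pair of distinct continuous distributions.*

*(b) Number the junctions $1,2,\dots$ level by level, and give the $k$th the parameter $2^k$. Then, for every $\beta$, the test is consistent at every null and at every pair of continuous distributions.*

*(c) Under* (S), *every $H$ that has an atom but is not a point mass is the pooled law of an alternative at which the test is inconsistent.*

**Proof.** See Appendix. ∎

## 6 Discussion and related work

Geometrically growing parameters are familiar from Pólya tree density estimation (Barron, Schervish and Wasserman, 1999; Castillo, 2017). Theorem 3.3 shows that two-sample testing requires them if all densities are allowed.

Merchant, Hart and Choi (2020) observe numerically that the Pólya tree Bayes factor can be very sensitive to the centering distribution. Expansion (2) isolates that dependence, to first order, in $\Lambda_n$. Our negative results concern the Bayes factor used as a measure of posterior odds. They do not address tests that recalibrate it by simulation or permutation.

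Ramdas (2026) shows that the Jensen–Shannon divergence is the optimal growth rate of evidence for two-sample testing by betting, and constructs procedures that attain it at all pairs of distributions. Since $1/BF^*$ has null expectation one, Theorem 4.1 shows that the conditional test attains the same benchmark. The lower bound on $BF^*$ in our proof is the standard likelihood comparison also used there. Our estimates of $\sigma_\beta$ use the Mellin transform method for harmonic sums (Flajolet, Gourdon and Dumas, 1995).

## 7 Conclusions

The truncation in the theorems of Holmes et al. can be removed for all densities under a suitable geometric prior, but not under the default quadratic one. The conditional test needs only $\alpha_m\to\infty$.

Our classification of level parameters leaves one case undecided: consistency under the null when (Geo) holds and $\sigma_\beta=0$. This can occur only if $\beta\ne1/2$ and $\liminf\alpha_{m+1}/\alpha_m<1+10^{-9}$. We have not treated sampling proportions that tend to zero or one.

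## Appendix: Proofs

The positive constants $c,C$ may change from line to line.

### A single junction

Fix $a>0$. For $\mathbf x=(x^+,x^-)$ write

$$x=x^++x^-,\qquad\delta=(x^+-x^-)/x,\qquad t=x/(2a),\qquad w=t/(1+t),$$

with $\delta=0$ if $x=0$. Let $\mathrm{kl}(\delta,\delta')$ be the relative entropy between the two-point laws $(1\pm\delta)/2$ and $(1\pm\delta')/2$. Then

$$\Psi_a(\mathbf x)=(2a+x)\,\mathrm{kl}(w\delta,0)\le xt\delta^2,\qquad R_a(\mathbf x)=x\sum_{k\ge1}\frac{(1-w^{2k-1})\delta^{2k}}{2k(2k-1)}.\tag{3}$$

Suppose $\mathbf x=\mathbf x_1+\mathbf x_2$, and mark the quantities belonging to $\mathbf x_i$ by the subscript $i$. Put

$$I=\sum_i\Psi_0(\mathbf x_i)-\Psi_0(\mathbf x)=\sum_ix_i\,\mathrm{kl}(\delta_i,\delta),\qquad\lambda=\sum_iR_a(\mathbf x_i)-R_a(\mathbf x).$$

Pinsker's inequality and the convexity in $\delta$ of the series in (3) give

$$I\ge\tfrac12\sum_ix_i(\delta_i-\delta)^2,\qquad\lambda\ge\tfrac12\sum_ix_i(w-w_i)\delta_i^2\ge0.\tag{4}$$

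Since $1-w^{2k-1}\le\{(2k-1)(1-w)\}^{1/2}$, (3) also gives

$$\lambda\le\min\Big\{I+xt\delta^2,\ C\sum_i\min(x_i,\sqrt{ax_i})\,\delta_i^2\Big\}.\tag{5}$$

Now let $\mathbf u_i$ be count vectors with means $\mathbf x_i$, and let $\mathbf u=\mathbf u_1+\mathbf u_2$ have total $u$. Write $[f]=f(\mathbf u)-f(\mathbf u_1)-f(\mathbf u_2)$. Set $\chi(y)=\log\Gamma(y)-y\log y+y$ and

$$r(\mathbf u)=\sum_\pm\{\chi(a+u^\pm)-\chi(a)\}-\{\chi(2a+u)-\chi(2a)\}.$$

Then (1) reads $\log b=[\Psi_a+r]$. The gradient of $\Psi_a$ at $\mathbf x$ has components $\log(1\pm w\delta)$. Expanding each $\Psi_a$ about the mean of its argument gives

$$\log b=\lambda-I+L+[Q]+[r],\qquad L=\sum_{i,\pm}(u_i^\pm-x_i^\pm)\log\frac{1\pm w\delta}{1\pm w_i\delta_i}.\tag{6}$$

The remainders satisfy

$$0\le Q(\mathbf u)=(2a+u)\,\mathrm{kl}\Big(\frac{u^+-u^-}{2a+u},w\delta\Big)\le\sum_\pm\frac{(u^\pm-x^\pm)^2}{a+x^\pm},\qquad|r(\mathbf u)|\le\frac ua,\tag{7}$$

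and likewise for each $\mathbf u_i$. The first bound follows from $1-1/z\le\log z\le z-1$, and the second from $-1/y<\chi'(y)<0$.

For fixed $a$, both $R_a$ and $r$ are $O(\log n)$. Hence at each fixed junction

$$\log b_j=-\hat I_j+O(\log n),\qquad\lambda_j=O(\log n),\tag{8}$$

where $\hat I_j$ is $I$ evaluated at the observed counts.

### Proof of Theorem 3.1

Let $F_1=F_2=F$. In this proof $t_j=N_j/(2a_j)$, $\delta_j=\delta_j(F)$ and $\hat\delta_j=(N_{j0}-N_{j1})/N_j$, with $0/0=0$. For $0<\tau<1$ put

$$X=\sum_jD(t_j),\qquad W=\sum_j\min(1,t_j),\qquad W_\tau=\sum_{t_j<\tau}t_j,\qquad Z_\tau=\#\{j:t_j\ge\tau,\ |\hat\delta_j|\ge\tau\}.$$

We have $D(0)=0$, $|D'(t)|\le C/(1+t)$, and $D(t)=\log t+O(1)$ at infinity. Thus $D(t)+C_1\min(1,t)\ge0$ for some $C_1$. Infinitely many cells have positive mass, and each contributes $\log n+O(1)$. Consequently

$$\frac{X+C_1W}{\log n}\to\infty\ \text{ a.s.},\qquad\frac{S(y)+C_1U(y)}{\log y}\to\infty.\tag{9}$$

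The first lemma reduces the Bayes factor to $X$. The second compares $X$ with $S$.

**Lemma A.1.** *Suppose $a_j\ge c\rho^{|j|}$ for some $\rho>1$. There is $C_2$, depending only on $\beta$, such that for all $\varepsilon,\tau\in(0,1)$,*

$$2\log BF\ge X+Z_\tau/\varepsilon-\varepsilon W-C_2W_\tau-O_P(\log n).$$

*If $F=G$, then also $2\log BF\le X+\varepsilon W+C_2W_\tau+O_P(\log n)$.*

**Proof.** Reveal the splits one at a time, level by level. Given the past, the left counts at a junction are independent binomials with a common success probability. Apply (6) conditionally. The totals are then fixed, the two samples have the same $\delta$, and $I=0$. Assume $a\ge1$, and let the subscript $*$ mark the smaller of the two samples at the junction.

*The term $\lambda$.* Put $\phi(y)=\Psi_a(y(1+\delta)/2,\,y(1-\delta)/2)$ and $\zeta(v)=-\log(1-v^2\delta^2)$. Differentiation gives

$$y\phi''(y)=a\frac{d}{dy}\,\zeta\Big(\frac y{2a+y}\Big).$$

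Therefore

$$\lambda=\int_0^{x_1}\!\!\int_0^{x_2}\phi''(y+y')\,dy'\,dy\ge\int_0^{x_*}y\phi''(y)\,dy=a\zeta(w_*)\ge aw_*^2\delta^2.\tag{10}$$

*The conditional mean.* For $|z|\le1/2$ we have $\mathrm{kl}(z+h,z)=h^2/\{2(1-z^2)\}+O(|h|^3)$. Binomial moments then give

$$EQ(\mathbf u)=w/2+O(\delta^2+a^{-1/2})$$

when $|\delta|\le1/2$. This also holds for $|\delta|>1/2$, since $EQ\le2$ by (7).

Stirling's formula gives $2r(\mathbf x)=\zeta(w)-\log(1+t)+O(1/a)$. From $|\chi'(y)|\le1/y$ and the inequality

$$\log^2(y/z)\le(y-z)^2/(yz)\tag{11}$$

we get $E\{r(\mathbf u)-r(\mathbf x)\}^2\le C\min(1,t)/a$. The same estimates apply to each sample. The conditional mean $M$ of $\log b$ thus satisfies

$$2M=2\lambda+g(t_1)+g(t_2)-g(t)+\{\zeta(w)-\zeta(w_1)-\zeta(w_2)\}+O(\delta^2+a^{-1/2}).\tag{12}$$

By (10), the term in braces is at least $-\zeta(w_*)\ge-\lambda/a$. Directly from (7), we also have $M=\lambda+O(t)$.

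*The conditional variance.* We have

$$EL^2=\sum_ix_i(1-\delta^2)\gamma_i^2,\qquad\gamma_i=\int_{w_i}^w\frac{|\delta|\,dv}{1-v^2\delta^2}.$$

Here $(1-\delta^2)\gamma_i\le(w-w_i)|\delta|$ and $\gamma_i\le|\delta|\log\{(1+t)/(1+t_i)\}$. Also $EQ^2\le C\min(1,t)$, by (7) and the bound $E(u^\pm-x^\pm)^4\le3(x^\pm)^2+x^\pm$. Using (4), the conditional variance $V$ of $\log b$ satisfies

$$V\le C\lambda\log\frac{1+t}{1+t_*}+C\min(1,t).\tag{13}$$

*Summation.* Fix $0<\eta<\min(\tau,\beta,\bar\beta)/2$. With probability tending to one, every junction with $t_j\ge\tau$ satisfies

$$|N_{1j}/N_j-\beta|\le\eta,\qquad|\hat\delta_j-\delta_j|\le\eta.$$

Indeed, given $N_j$, the relevant counts are hypergeometric and binomial. For large $n$, Hoeffding's (1963) inequality bounds the failure probability at $j$ by $4\exp(-c\eta^2\tau a_j)$, which is summable in $j$. The failure probability also tends to zero for each fixed $j$, so dominated convergence applies.

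Work on this event. If $t_j\ge\tau$, then (10) gives $\lambda_j\ge c_\tau a_j\delta_j^2$, and replacing $g(t_1)+g(t_2)-g(t)$ in (12) by $D(t)$ costs $O(\eta)$. If $t_j<\tau$, use $M=\lambda+O(t)$. Choose $\eta$ small and then $K$ large. For all $|j|\ge K$ we obtain

$$2M_j\ge\tfrac32\lambda_j+D(t_j)-\tfrac\varepsilon2\min(1,t_j)-C_2t_j1\{t_j<\tau\},\qquad V_j\le C\{\lambda_j+\min(1,t_j)\}.$$

For $K$ large, each such junction counted by $Z_\tau$ also has $\lambda_j\ge2/\varepsilon$, because $|\delta_j|\ge\tau/2$.

The inequality of Dubins and Savage (1965) states that a martingale started at zero, with conditional increment variances $V_j$, ever exceeds $b+\varepsilon'\sum V_j$ with probability at most $1/(1+\varepsilon'b)$. Applying it with both signs gives

$$\Big|\sum_{|j|\ge K}(\log b_j-M_j)\Big|\le\varepsilon'\sum_{|j|\ge K}V_j+O_P(1).$$

For $|j|<K$, both $\log b_j$ and $D(t_j)$ are $O_P(\log n)$, by (8) and the tightness of the binomial likelihood ratio statistic $\hat I_j$ under the null. Taking $\varepsilon'$ small proves the lower bound.

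If $F=G$, then $\delta$, $\lambda$ and $\zeta$ vanish and all the error estimates are two-sided. This gives the upper bound. ∎

**Lemma A.2.** *Assume* (Geo). *The following hold uniformly when the $N_j$ are the cell masses of any finite measure.*

*(a) $W_\tau\le\epsilon(\tau)(W+1)$, where $\epsilon(\tau)\to0$ as $\tau\to0$.*

*(b) If $\sigma_\beta>0$, there are $c,C$ such that $X\ge cW-C(Z_\tau+1)$ for all sufficiently small $\tau$.*

**Proof.** At infinity $D'(t)\sim1/t$, $D''(t)\sim-1/t^2$ and $D(t)-tD'(t)\to\infty$. We can therefore choose $T\ge2$ such that the tangent to $D$ at any $t>T$ lies above $D$ on all of $[0,\infty)$.

Call $j$ *heavy* if $t_j>T$. Since $t_j$ is nonincreasing along paths, the heavy junctions form a finite tree. Call the first non-heavy junction on each path a *leaf*. The number $\ell$ of leaves is one more than the number of heavy junctions, so $\ell\le W+1$.

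By (Geo), the sum of the $t_j$ in the $k$th generation below a leaf is at most $2T2^{-k/d}$. Hence

$$W\le C\ell,\qquad W_\tau\le\ell\sum_{k\ge0}\min(2^k\tau,\,2T2^{-k/d}).$$

This proves (a).

For (b), we may assume that the root is heavy, since otherwise $X$ and $W$ are bounded. Spread the mass of each leaf $i$ over $B_i$ according to $G$, giving it the density $y_i=2^{|i|}N_i$. Let $\tilde t_j$ be the resulting values of $t_j$. For heavy $j$,

$$\tilde t_j=t_j=\sum_{i\text{ below }j}2^{|j|-|i|}\,t_{|j|+1}(y_i),$$

and the weights sum to one. Apply the tangent inequality at every heavy junction and collect the terms belonging to each leaf. Since $S\ge cU-C$ on $[0,\infty)$, we obtain

$$\sum_jD(\tilde t_j)\ge\sum_i2^{-|i|}S(y_i)\ge c\sum_i2^{-|i|}U(y_i)-C.$$

Let $\tau\le1/2$. If the parent $j$ of a leaf $i$ is not counted by $Z_\tau$, then $t_{|i|}(y_i)=(1\pm\hat\delta_j)t_j\ge1$, so $U(y_i)\ge2^{|i|-1}$. Thus

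$$\sum_jD(\tilde t_j)\ge c(\ell-2Z_\tau)-C.\tag{14}$$

It remains to undo the spreading. On the subtree rooted at a leaf, $\sum|t_j-\tilde t_j|\le C$ always. Suppose this subtree contains no junction counted by $Z_\tau$. Then $|\hat\delta_j|t_j\le\tau T$ throughout it. From one generation to the next, the total absolute difference between the original and the spread masses increases by at most $\sum|\hat\delta_j|N_j$. Since the parameters are nondecreasing, on this subtree

$$\sum|t_j-\tilde t_j|\le\sum_{k\ge0}\min(2^k\tau T,\,4T2^{-k/d}).$$

The right side tends to zero with $\tau$, and at most $Z_\tau$ subtrees are exceptional. As $D$ is Lipschitz, (b) follows from (14) and $W\le C\ell$. ∎

**Part (a).** Write

$$X=(1-\varepsilon)X+\varepsilon(X+C_1W)-\varepsilon C_1W$$

in Lemma A.1, and apply Lemma A.2 to $(1-\varepsilon)X$ and $W_\tau$. For small $\varepsilon$ and $\tau$, the remaining coefficients of $W$ and $Z_\tau$ are positive. Hence

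$$2\log BF\ge\varepsilon(X+C_1W)-O_P(\log n),$$

and (9) completes the proof.

**Part (b).** Let $F=G$ and $\bar t_j=Et_j=t_{|j|+1}(n)$. The bound on $D'$ and (11) give

$$E|D(t_j)-D(\bar t_j)|\le C\min(\bar t_j,a_j^{-1/2}).$$

By Lemma A.2(a), applied to the measure $nG$, the junctions with $\bar t_j<\tau$ contribute at most $C\epsilon(\tau)(U(n)+1)$. The others contribute at most $O(2^K)+C\alpha_K^{-1/2}U(n)/\tau$, for any $K$. Thus $X=S(n)+o_P(U(n))$. By concavity, $EW\le U(n)$.

The functions $S$ and $U$ are Lipschitz, so $S(n)\le-cU(n)$ along some sequence of integers. Along it, (9) gives $\log n=o(U(n))$. The upper bound of Lemma A.1 becomes

$$2\log BF\le-cU(n)+\{\varepsilon+C_2\epsilon(\tau)\}W+o_P(U(n)).$$

Since $\varepsilon$ and $\tau$ are arbitrary, Markov's inequality shows that $BF\to0$ in probability along this sequence.

**Part (c).** We construct $\mu\ge2$ and a nonnegative, nondecreasing function $P$ with

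$$D(t)=2P(t/\mu)-P(t),\qquad\lim_{t\to\infty}tP'(t)=1.\tag{15}$$

For $\beta=1/2$, take $\mu=2$ and $P=g$.

For general $\beta$, take $s=1-10^{-9}$, $\mu=2^{1/s}$ and $P(t)=\sum_{k\ge1}2^{-k}D(\mu^kt)$. Then (15) holds and $P(0)=0$, so only monotonicity needs proof. With $f(t)=t^2(t-1)/(1+t)^3$, direct calculation gives

$$tD'(t)=\sum_{b=\beta,\bar\beta}b\int_b^1f(vt)\,v^{-2}\,dv.$$

It therefore suffices to show that $\sum_{k\ge1}2^{-k}f(\mu^kt)\ge0$. This is clear for $t\ge1$. For $t<1$ the terms with $k\le0$ are negative, so it suffices to treat the sum over all integers. Poisson summation gives, with $\omega=2\pi/\log\mu$,

$$\sum_{k\in\mathbb Z}2^{-k}f(\mu^kt)=\frac1{\log\mu}\sum_{l\in\mathbb Z}f^*(s+\mathrm il\omega)\,t^{s+\mathrm il\omega},\tag{16}$$

where the beta integral yields

$$f^*(z)=\int_0^\infty f(t)t^{-z-1}dt=\frac{\pi(1-z)^2}{\sin\pi z},\qquad0<\operatorname{Re}z<2.$$

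Now $f^*(s)\ge1-s=10^{-9}$. Since $9.06<\omega<9.07$,

$$\sum_{l\ne0}|f^*(s+\mathrm il\omega)|\le2\sum_{l\ge1}\frac{83\pi l^2}{\sinh(9.06\pi l)}<5\times10^{-10}.$$

So (16) is positive, and $P$ is nondecreasing.

Write $t_m=t_m(y)$. In both cases there are $m_0$ and $\gamma>1$ with the following properties: $t_{m+1}\le t_m/\mu$ for $m\ge m_0$, and $t_{m+1}\le t_m/(\gamma\mu)$ at least once in any $d$ consecutive such indices. For $\beta=1/2$ this follows from (Geo). In the other case it follows from $\mu/2<1+10^{-9}$. Telescoping (15) gives

$$S(y)\ge\sum_{m\ge m_0}2^m\{P(t_m/\mu)-P(t_{m+1})\}-O(\log y),$$

and every summand is nonnegative.

Let $m_1$ be the last index at which $t_m$ exceeds a large fixed constant. Since $tP'(t)\to1$, one of the summands with $m_1-d<m\le m_1$ is at least $c2^{m_1}$. Condition (Geo) gives $U(y)\le C2^{m_1}$. Hence $S\ge cU-O(\log y)$. By (9), $\log y=o(S+C_1U)$, so $\sigma_\beta>0$. ∎

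### Proof of Theorem 3.2

Apply (6) with the unconditional means $\mathbf x_{ij}$. Then $\sum_j\lambda_j=\Lambda_n$, which is nonnegative by (4). The chain rule for relative entropy shows that $n^{-1}\sum_jI_j$ is the Jensen–Shannon divergence with weight $n_1/n$. Thus $\sum_jI_j=nJ+o(n)$. By (5) and (S), $\Lambda_n$ is finite.

Use (11) with $1\pm w\delta\ge1-w$ and $1\pm w_i\delta_i\ge(1\pm\delta_i)/2$, and then (4). This gives

$$
\begin{aligned}
EL^2&\le\sum_{i,\pm}x_i^\pm\log^2\frac{1\pm w\delta}{1\pm w_i\delta_i}\le\frac2{1-w}\sum_ix_i(w\delta-w_i\delta_i)^2\\
&\le\frac4{1-w}\sum_ix_i\{w^2(\delta-\delta_i)^2+(w-w_i)^2\delta_i^2\}\le8t(I+\lambda).
\end{aligned}
$$

By (7), $E|[Q]+[r]|\le8t$. By (S), $\sum_{|j|\ge K}t_j\le n\eta_K$ with $\eta_K\to0$. The Cauchy–Schwarz inequality now gives

$$\sum_{|j|\ge K}E|\log b_j+I_j-\lambda_j|\le\{8n\eta_K(n\log2+\Lambda_n)\}^{1/2}+8n\eta_K .$$

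Each fixed junction contributes $o(n)$, by (8), the law of large numbers and bounded convergence. Letting $K\to\infty$ proves (2).

**(i) implies (ii).** Put $z_j=nH(B_j)/a_j$ and

$$k_j=\sum_iF_i(B_j)\,\mathrm{kl}(\delta_j(F_i),\delta_j(H)).$$

Then $\sum_jk_j=\sum_i\mathrm{KL}(F_i\|H)<\infty$. At junction $j$ we have $I_j\le nk_j$ and $\sum_ix_i(\delta_i-\delta_j(H))^2\le2nk_j$. For large $n$ we also have $x\le2nH(B_j)$ at all junctions. Use the first bound in (5) when $z_j\le1$, and the second otherwise. This gives

$$\lambda_j/n\le Ck_j+CH(B_j)\delta_j(H)^2\min(z_j,z_j^{-1/2}).$$

Group the junctions according to the dyadic range of $a_j/H(B_j)$. Using (8) for $|j|<K$, we obtain

$$\frac{\Lambda_n}n\le o(1)+C\sum_{|j|\ge K}k_j+C\sum_{l\in\mathbb Z}e_H(2^l)\min\{n2^{-l},(n2^{-l})^{-1/2}\}.$$

By (S), each $e_H(2^l)$ is finite, and it vanishes for all sufficiently negative $l$. Under (i) the last sum therefore tends to zero. Thus $\Lambda_n=o(n)$, and (2) gives (ii).

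**(ii) implies (iii).** This holds because $J>0$ when $F_1\ne F_2$.

**(iii) implies (i).** Suppose (i) fails. Then $e_H(n)\ge c$ along some sequence of integers, because $e_H(y)\le e_H(\lfloor y\rfloor)+e_H(2\lfloor y\rfloor)$ for $y\ge1$.

Since $H$ is not a point mass, some junction $j_0$ has $H(B_{j_0})=1$ and two children of positive mass. Let $H^\pm$ be the conditional laws on these children, and put

$$F_1=H+\bar\beta\varepsilon(H^+-H^-),\qquad F_2=H-\beta\varepsilon(H^+-H^-).$$

For small $\varepsilon>0$, these are distinct distributions with pooled law $H$, and $H/2\le F_i\le2H$. Moreover $\delta_j(F_i)=\delta_j(H)$ for $j\ne j_0$.

At a junction contributing to $e_H(n)$, the numbers $x_1$, $x_2$, $a_j$ and $nH(B_j)$ are comparable. Hence (4) gives $\Lambda_n\ge c'n$ along the sequence, with $c'$ independent of $\varepsilon$. Choose $\varepsilon$ so that $J<c'/2$. By (2), $BF\to\infty$ in probability along the sequence. ∎

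### Proof of Theorem 3.3

Necessity rests on a deterministic inequality.

**Lemma A.3.** *Take level parameters, and samples with no common value. Let $K_m$ be the number of cells $B_j$ with $|j|=m$ that contain at least $\alpha_m$ observations from each sample. Then*

$$\log BF\ge\frac1{16}\sum_{m\ge1}\alpha_mK_m-Cn,$$

*where $C$ depends only on $\alpha_1$.*

**Proof.** Regroup (1) by cells:

$$\log BF=-\Delta_{2\alpha_1}(n_1,n_2)+\sum_{m\ge1}\sum_{|j|=m}(\Delta_{\alpha_m}-\Delta_{2\alpha_{m+1}})(N_{1j},N_{2j}).$$

The first term is at least $-Cn$, because $\psi_1(y)\le C/y$ for $y\ge2\alpha_1$. Every other term is nonnegative, because $\psi_1$ decreases. If $N_{1j},N_{2j}\ge a=\alpha_m$, the bound $-\psi_1'(y)\ge y^{-2}$ shows that the term is at least

$$\int_0^a\!\!\int_0^a\{\psi_1(a+u+v)-\psi_1(2a+u+v)\}\,du\,dv\ge\frac{a^3}{(4a)^2}=\frac a{16}.\qquad∎$$

**(i) implies (ii).** Let $H$ be a density, and write

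$$e_H(y)=\int\sum_{j:\,z\in B_j}\delta_j(H)^2\,1\{y\le a_j/H(B_j)<2y\}\,H(dz).$$

Along the path of $z$, the ratio $a_j/H(B_j)$ is nondecreasing and at least doubles every $d$ steps. The inner sum therefore has at most $d$ nonzero terms, and their depths tend to infinity with $y$.

For $H$-almost every $z$, the martingale $2^{|j|}H(B_j)$ converges along this path to $(dH/dG)(z)\in(0,\infty)$. Its successive ratios are $1\pm\delta_j(H)$, so $\delta_j(H)\to0$. Dominated convergence gives $e_H\to0$, and Theorem 3.2 gives $n^{-1}E\log BF\to-J$.

Adding one observation multiplies a marginal likelihood, taken relative to $G$, by one factor $(2a+2u^\pm)/(2a+u)$ at each level. Changing one observation therefore changes $\log BF$ by at most

$$4\sum_m\log(1+n/\alpha_m)=O(\log^2n).$$

The bounded differences inequality gives

$$\Pr(|\log BF-E\log BF|>\varepsilon n)\le2\exp(-c\varepsilon^2n/\log^4n).$$

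The Borel–Cantelli lemma yields (ii), which in turn implies (iii).

**(iii) implies (i).** If (Geo) fails, choose $m_k$ with $\alpha_{m_k+4^k}<2\alpha_{m_k}$. Let $A_k$ be any cell of depth $m_k+4^k$, and put

$$F_0=\sum_{k\ge1}2^{-k}G(\cdot\mid A_k).$$

Take any distinct densities $F_1,F_2\ge F_0/2$.

At sample size $n=\lceil k2^k\alpha_{m_k}\rceil$, each sample has expected count at least $ck\alpha_{m_k}$ in $A_k$. With probability tending to one as $k\to\infty$, both counts exceed $2\alpha_{m_k}$. Applying Lemma A.3 to $A_k$ and its ancestors then gives

$$\log BF\ge4^k\alpha_{m_k}/16-Cn\to\infty .$$

The test is therefore inconsistent at this pair. ∎

### Proof of Proposition 3.5

(a) The rightmost cell of depth $m$ contains $[\sqrt{2m},\infty)$. The pooled median and interquartile range are almost surely eventually bounded by a constant. With or without standardization, this cell therefore eventually contains every observation above $C\sqrt m$.

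Let $m=\lfloor\varepsilon n^{2/(4+\nu)}\rfloor$. For small $\varepsilon$, the expected number of such observations in each sample is at least $cnm^{-\nu/2}\ge2c_0m^2$. By Chernoff's bound and the Borel–Cantelli lemma, both counts eventually exceed $c_0m^2$. Applying Lemma A.3 to this cell and its ancestors gives

$$\log BF\ge c_0m^3/48-Cn.$$

The result follows because $6/(4+\nu)>1$.

(b) For $\nu>2$, $\mathrm{KL}(H\|G)$ is finite. For $\nu\le2$, the rightmost cell of depth $m$ has $H(B_j)\sim cm^{-\nu/2}$. Hence $\delta_j(H)^2\to1$ and $a_j/H(B_j)\sim c'm^{2+\nu/2}$. When $y\asymp m^{2+\nu/2}$, the number of these cells contributing to $e_H(y)$ is of order $m$. Thus $e_H(y)\ge cm^{1-\nu/2}$, which does not tend to zero. ∎

### Proof of Theorem 4.1

Replace each observation $Y$ by $H(Y-)+V\,H(\{Y\})$, using independent uniform variables $V$. This breaks ties at random and otherwise preserves the ranks. It also preserves $J$, since $Y$ can be recovered almost surely. We may therefore assume that $H$ is uniform on $[0,1]$.

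Under any null, successive conditioning gives

$$E(1/BF^*)=E\prod_{j\ne\emptyset}(1/b_j^*)=1.\tag{17}$$

**The null.** By (17), it suffices to prove that $b_\emptyset^*\to\infty$ in probability. Drop the subscript for the root. The event $A=\{|X-EX|\le n^{2/3}\}$ has probability tending to one, and $E(1_A/b^*)=\bar h(A)$. For fixed $\xi\ne0$,

$$h_\xi(A)\le e^{|\xi|n^{2/3}}\big/Ee^{\xi(X-EX)}.$$

For small fixed $\varepsilon$ and large $n$, Stirling's formula gives $h(\lfloor EX\pm\varepsilon n\rfloor)\ge e^{-C\varepsilon^2n}$. The denominator is therefore exponentially large. Dominated convergence gives $\bar h(A)\to0$, as required.

**The exponent.** Let $\mathcal L_n$ be the likelihood ratio of the true sampling law to $H^{\otimes n}$. By (17), $E\{1/(BF^*\mathcal L_n)\}\le1$ under the true law. Markov's inequality and the Borel–Cantelli lemma show that eventually $BF^*\ge n^{-2}/\mathcal L_n$. The strong law then gives

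$$\liminf n^{-1}\log BF^*\ge-J\quad\text{a.s.}$$

For the reverse bound, assume $\alpha_m\to\infty$. Hoeffding's (1963) bound for sampling without replacement states that the centered moment generating function of $h_j$ is at most $e^{N_j\xi^2/8}$. Since the prior law of $\xi$ is symmetric, for $N_j\ge2$ we get

$$\log b_j^*\le-\log E_\xi e^{-N_j\xi^2/8}\le\min\{N_j\psi_1(a_j)/2,\ C\log N_j\}.$$

The first term in the minimum comes from Jensen's inequality. For the second, $\operatorname{logit}\theta$ has density proportional to $\cosh(z/2)^{-2a}$. Hence $\Pr(|\operatorname{logit}\theta|\le N^{-1/2})\ge cN^{-1/2}$, uniformly in $a\ge\alpha_1$.

Each $N_j$ is within one of $n2^{-|j|}$. For fixed $k\ge2$, the junctions with $N_j\ge k$ therefore contribute at most $Cn(\log k)/k$ to $\sum_j(\log b_j^*)^+$. There are at most $2n$ junctions with $2\le N_j<k$. Their depths tend to infinity, so they contribute $o(n)$. Junctions with $N_j\le1$ contribute nothing. Letting $k\to\infty$ gives

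$$\sum_j(\log b_j^*)^+=o(n).\tag{18}$$

Next fix $j$. The ratios $h_j(x+1)/h_j(x)$ decrease on the support and lie in $[n^{-2},n^2]$. Each support point $x$ is thus a mode of $h_{j,\xi_0}$ for some $|\xi_0|\le2\log n$. It follows that $h_{j,\xi}(x)\ge e^{-1}/(n+1)$ whenever $|\xi-\xi_0|\le1/n$. The prior density of $\xi$ is at least $ce^{-a_j|\xi|}$, so $\bar h_j(x)\ge n^{-C}$.

Use this for $|j|<K$, and (18) for the other junctions. The hypergeometric probabilities telescope, giving

$$\log BF^*\le\log\frac{\prod_{|j|=K}\binom{N_j}{N_{1j}}}{\binom n{n_1}}+o(n)=-nJ_K+o(n)\quad\text{a.s.}$$

Here $J_K$ is the Jensen–Shannon divergence on the dyadic partition of depth $K$. The last step uses Stirling's formula and the Glivenko–Cantelli theorem. Since $J_K\uparrow J$, the exponent is $-J$.

**Necessity.** Suppose $\alpha_m$ is bounded. Choose a depth at which every $N_j$ lies between 4 and 8. If $N_{1j}=2$, then $h_j$ has three support points, and $\bar h_j/h_j$ is strictly convex on them. The affinity

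$$\kappa_j=\sum_x\{h_j(x)\bar h_j(x)\}^{1/2}$$

is then at most $1-c$, by compactness of the parameter range.

Under the null, at least $cn$ junctions at this depth have $N_{1j}=2$, except with exponentially small probability. To see this, use independent $\mathrm{Bernoulli}(n_1/n)$ labels and condition on their total, which costs a factor of at most $n+1$.

Successive conditioning gives $E\{(BF^*)^{-1/2}\prod_j\kappa_j^{-1}\}=1$, and every $\kappa_j$ is at most one. Hence $\Pr(BF^*\le1)\le e^{-c'n}$ under the null, for large $n$.

Take distinct densities with $|dF_i/dG-1|\le\varepsilon$. Under this alternative, the Cauchy–Schwarz inequality gives

$$\Pr(BF^*\le1)\le(1+\varepsilon^2)^{n/2}e^{-c'n/2}.$$

This tends to zero for small $\varepsilon$, so the test is inconsistent. ∎

### Proof of Proposition 5.1

Put $\mu=2\rho$ and $\tilde S_\mu(y)=\sum_{m\in\mathbb Z}2^{m-1}D(y\mu^{-m})$. Since $D(t)=O(t^2)$ at zero, this sum is continuous in $\mu\ge2$.

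At $\mu=2$, the function $\tilde S_2(y)/y$ is periodic in $\log y$. As in (16), its Fourier coefficients are proportional to

$$D^*(z)=(\beta^z+\bar\beta^z-1)\frac{\pi(1-z)}{z\sin\pi z},\qquad z=1+\frac{2\pi\mathrm il}{\log2}.$$

The coefficient with $l=0$ vanishes. The coefficient with $l=1$ vanishes only if $\beta$ and $\bar\beta$ are both integer powers of two, which forces $\beta=1/2$. Hence $\tilde S_2(y_0)<0$ for some $y_0$, and $\tilde S_\mu(y_0)<0$ for $\mu$ slightly above 2. For such $\mu$,

$$S(\mu^ky_0)=2^k\tilde S_\mu(y_0)+O(k),\qquad U(\mu^ky_0)=O(2^k),$$

so $\sigma_\beta<0$. ∎

### Proof of Theorem 5.2

(a) By Theorem 3.3 we may assume (Geo), and hence (S). Let $H$ be the continuous law under which the even binary digits of $G(Y)$ are zero and the odd digits are independent fair bits. At a depth that determines an even digit, all junctions of positive mass have equal mass and $\delta_j(H)^2=1$. Thus $\limsup e_H\ge1$, and Theorem 3.2 applies.

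(b) Condition (S) holds. Let $H$ be continuous. A sum of distinct powers of two is at most twice its largest term. Taking sums and maxima over the junctions that contribute to $e_H(y)$, we get

$$e_H(y)\le\sum a_j/y\le2\max a_j/y\le4\max H(B_j).$$

The right side tends to zero. Indeed, only finitely many cells have mass above any given positive number, and each fixed junction eventually stops contributing. Theorem 3.2 gives consistency at all continuous alternatives.

Under any null,

$$W_\tau\le W\le\sum_k\min(1,n2^{-k})=O(\log n).$$

Lemma A.1 and the first statement in (9) do not require level parameters. Together they give $\log BF/\log n\to\infty$ in probability.

(c) Along the path of an atom of mass $p$, we have $H(B_j)\to p$, $\delta_j(H)^2\to1$ and $a_j\to\infty$. Hence $\limsup e_H\ge p$, and Theorem 3.2 applies. ∎
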